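\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\usepackage[hmargin=25mm,vmargin=25mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\gM}{{}^{(4)}\!g}
\newcommand{\RM}{{}^{(4)}\!R}

\begin{document}

\begin{center}
{\Large Degrees of freedom and Cauchy problem of covariant\\[.3em]
renormalizable gravity with arbitrary critical exponent}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study Covariant Renormalizable Gravity (CRG) for every critical exponent
$z\ge3$, in its original form and in the later form with projectors. We
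obtain the nonlinear Hamiltonian of the original theory and show that it has
$\lceil z/2\rceil+2$ degrees of freedom wherever an explicit regularity
condition holds. The theory with projectors has $3z-3$ for even $z$. We then
calculate the short-wavelength dispersion relation on an arbitrary
background, with no symmetry assumed, and find modes whose growth rate is
proportional to the square of the wave number. In the original theory they
exist on every regular solution for $z\ne4$, and under an explicit inequality
for $z=4$. With projectors they exist for all $z$ wherever the mean curvature
of the preferred foliation is nonzero. We prove that the Cauchy problem is
then ill-posed: the linearized equations have no retarded solution for a
generic smooth source, even locally. In the original theory generic smooth
initial data also have no linearized evolution, and in the full nonlinear
equations arbitrarily weak sources produce arbitrarily large gradients in an
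arbitrarily short time.
\end{abstract}

\section{Introduction}

Many modifications of General Relativity (GR) are intended to improve its
ultraviolet behaviour. Ho\v{r}ava-Lifshitz (HL) gravity \cite{Horava} does so
by means of the anisotropic scaling $\bx\to b\bx$, $t\to b^zt$, at the cost
of general covariance. \emph{Covariant Renormalizable Gravity (CRG)} of
Nojiri and Odintsov \cite{NO1,NO2,NO3} imitates this scaling with a covariant
action, in which a constrained scalar field selects the direction of time.
There is one model for each $z$, and those with $z\ge3$ were proposed as
power-counting renormalizable or super-renormalizable. The original actions
turned out to leave the tensor part of the flat-space propagator unchanged.
Kluso\v{n}, Nojiri and Odintsov therefore introduced a second family, which
contains projectors \cite{KNO}.

The content of such theories is best determined in the Hamiltonian formalism.
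Chaichian, Oksanen and Tureanu \cite{COT} analyzed the original models with
$z=3$ and $z=4$, and found four propagating degrees of freedom in each.
Together with Kluso\v{n} they found that the $z=3$ model with projectors has
two extra modes, one of which is a ghost \cite{CKOT}. The same scalar
constraint underlies mimetic gravity \cite{CM}. There, higher derivative terms
are known to cause ghost or gradient instabilities on cosmological
backgrounds \cite{FGM,TK}, and cosmological perturbations of a lower order
relative of CRG were studied in Ref.~\cite{Cognola}. For nonprojectable HL
gravity, Blas, Pujol\`as and Sibiryakov found a fast instability by a
short-wavelength analysis of general backgrounds \cite{BPS}.

To our knowledge the degrees of freedom of CRG have not been counted for
higher $z$. Nor has it been determined, for any $z\ge3$, whether its field
equations define a time evolution. A ghost does not decide this question,
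since quadratic gravity has both a ghost and a solvable Cauchy problem
\cite{Noakes,OS}. In this paper we address both questions. Our proofs of
ill-posedness adapt the asymptotic methods of Lax and Mizohata
\cite{Lax,Mizohata,IP} and the nonlinear expansion of Grenier \cite{Grenier};
see also Refs.~\cite{Wakabayashi,Metivier}. The estimates we need are derived
below.

In Sec.~\ref{sec2} we obtain a first order Arnowitt-Deser-Misner (ADM) action
for all $z$, and in Sec.~\ref{sec3} we analyze its constraints. The
dispersion relations are calculated in Sec.~\ref{sec4} and applied to the
Cauchy problem in Sec.~\ref{sec5}. Sec.~\ref{sec6} contains the conclusions
and lists the cases that remain open.

\section{ADM representation of covariant renormalizable gravity}
\label{sec2}

\subsection{Action}

For an integer $z\ge3$ we define
\be
l=\lfloor z/2\rfloor-1\,,\qquad m=\lceil z/2\rceil-1\,.
\ee
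Thus $m\ge1$, and the Kronecker symbol $\delta_{lm}$ is one for even $z$ and
zero for odd $z$. Both families have the action
\be\label{S}
S_z=\int d^4x\sqrt{-\gM}\left\{\frac{\RM}{2\kappa^2}
-\alpha\,(\mc O^lF)\cdot(\mc O^mF)
-\lambda\Big(\frac12\p_\mu\phi\p^\mu\phi+U_0\Big)\right\},
\ee
where $\alpha\ne0$, $U_0>0$ and
$\mc O=\p^\mu\phi\p^\nu\phi\nabla_\mu\nabla_\nu+2U_0\nabla^\mu\nabla_\mu$.
In the original theory \cite{NO3} $F$ is the scalar
\be
F=\p^\mu\phi\p^\nu\phi\,\RM_{\mu\nu}+U_0\RM\,.
\ee
In the theory with projectors \cite{KNO} it is the tensor
\be
F_{\alpha\beta}=\Pi_\alpha{}^\mu\Pi_\beta{}^\nu\Big(\RM_{\mu\nu}
-\frac{\p^\rho\phi}{2U_0}\nabla_\rho\nabla_\mu\nabla_\nu\phi\Big)\,,\qquad
\Pi_\alpha{}^\mu=\delta_\alpha^\mu+\frac{\p_\alpha\phi\p^\mu\phi}{2U_0}\,,
\ee
and the dot denotes contraction. Ref.~\cite{KNO} has
$-\p_\mu\phi\p^\mu\phi$ in place of $2U_0$ in $\mc O$, which only redefines
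$\lambda$. All fields and backgrounds below are smooth.

\subsection{Space-time decomposition}
\label{sec2.2}

The constraint imposed by $\lambda$ makes $\p_\mu\phi$ timelike, so we may
take $t=\phi/\sqrt{2U_0}$ as the time coordinate. The constraint then sets
the lapse to $N=1$, as in mimetic gravity \cite{TK}. The lapse equation
determines $\lambda$ algebraically, and the $\phi$ equation follows from the
others by the Noether identity. The equations of the spatial metric $g_{ij}$
and the shift $N^i$ do not contain $\lambda$. They are obtained from
\eqref{S} at $N=1$, and they are equivalent to the covariant field equations.
(In Refs.~\cite{COT,CKOT} a lapse $N(t)$ is varied after $\phi$ has been
eliminated. This adds one global constraint, which does not affect the local
degrees of freedom.)

We denote the spatial covariant derivative by $D_i$, the spatial Ricci tensor
by $R_{ij}$, and $\Delta=D^iD_i$. On scalars
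$\nabla_n=\p_t-N^i\p_i$. The extrinsic curvature is split as
\be
K_{ij}=\frac12\dot g_{ij}-D_{(i}N_{j)}=\sigma_{ij}+\frac13Kg_{ij}\,,\qquad
\mc K\equiv K_{ij}K^{ij}-K^2=\sigma^2-\frac23K^2\,,
\ee
where $\sigma^2=\sigma_{ij}\sigma^{ij}$. According to
Refs.~\cite{COT,CKOT},
\be
F=U_0(R-\mc K)\,,\qquad F_{ij}=Z_{ij}\equiv R_{ij}+KK_{ij}\,,\qquad
\mc O=2U_0\mc D\,.
\ee
Here $\mc D$ is the spatial trace of $\nabla_\mu\nabla_\nu$, and on scalars
$\mc D=\Delta-K\nabla_n$. Up to boundary terms and the factor $1/2\kappa^2$,
the action is $\int dt\,d^3\bx\sqrt g\,L$ with
\begin{align}
L&=\mc K+R-\beta\,\big[\mc D^l(R-\mc K)\big]\big[\mc D^m(R-\mc K)\big]
&&\text{(original)}\,,\label{L}\\
L&=\mc K+R-\tilde\beta\,(\mc D^lZ)\cdot(\mc D^mZ)
&&\text{(projectors)}\,,\label{Lproj}
\end{align}
where $\tilde\beta=2\kappa^2\alpha(2U_0)^{z-2}$ and $\beta=U_0^2\tilde\beta$.

We shall also use an external source $T^{\mu\nu}$, defined by
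$\delta S_z/\delta\gM_{\mu\nu}=-\frac12\sqrt{-\gM}\,T^{\mu\nu}$. By the
Noether identity it is conserved if and only if the $\phi$ equation holds,
and the spatial components of the conservation law hold in any case. In the
gauge $N^i=0$ this law reads
\be\label{cons}
\p_t(\sqrt g\,T^0{}_i)=-\sqrt g\,D_jT^j{}_i\,,\qquad
\p_t(\sqrt g\,T^{00})=-\sqrt g\,(D_iT^{0i}+K_{ij}T^{ij})\,.
\ee
Hence a conserved source that vanishes in the past is specified by an
arbitrary stress $T^{ij}$.

\subsection{Reducing the number of time derivatives}

We extend the auxiliary field construction of Refs.~\cite{NO3,COT} to all
$z$. With scalars $A$, $\zeta_0,\dots,\zeta_m$ and $\mu_0,\dots,\mu_{m-1}$,
the Lagrangian \eqref{L} is replaced by
\be\label{L1}
L=A\mc K+(2-A)R+(A-1)\zeta_0-\beta\zeta_l\zeta_m
+\sum_a\mu_a\left(\zeta_{a+1}-\Delta\zeta_a+K\nabla_n\zeta_a\right).
\ee
From now on the index $a$ takes the values $0,\dots,m-1$. The equations of
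the scalars are
\be\label{rec}
\begin{aligned}
\zeta_0&=R-\mc K\,,& \zeta_{a+1}&=\mc D\zeta_a\,,\\
\mu_{m-1}&=(1+\delta_{lm})\beta\zeta_l\,,\qquad&
\mu_{a-1}&=\mc D^\dagger\mu_a+\delta_{al}\beta\zeta_m\,,
\end{aligned}
\ee
where $\mu_{-1}\equiv A-1$ and $\mc D^\dagger$ is the formal adjoint of
$\mc D$. This system is triangular. It gives every scalar as a local
expression in the metric, and substitution returns \eqref{L}.

\section{Hamiltonian formalism}
\label{sec3}

\subsection{The original action}

In this section space is compact and has no boundary. We regard $\sigma_{ij}$
and $\theta=K$ as independent variables in \eqref{L1}, and add to $\sqrt gL$
the term
$p^{ij}(\dot g_{ij}-2D_{(i}N_{j)}-2\sigma_{ij}-\frac23\theta g_{ij})$.
For $\theta\ne0$ we can replace $\mu_a$ by $\pi_a=\sqrt g\,\theta\mu_a$. For
$A\ne0$ the shear is eliminated by its own equation,
$\sqrt gA\sigma^{ij}=p^{ij}-\frac13pg^{ij}$, where $p=g_{ij}p^{ij}$. The action
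becomes
\be
\int dt\,d^3\bx\Big(p^{ij}\dot g_{ij}+\sum_a\pi_a\dot\zeta_a
-\mc H_0-N^i\mc H_i\Big)\,,
\ee
where
\begin{align}
\mc H_0&=\frac{p_{ij}p^{ij}-\frac13p^2}{\sqrt g\,A}+\frac23\theta p
+\frac1\theta\sum_a\pi_a(\Delta\zeta_a-\zeta_{a+1})\nn\\
&\quad+\sqrt g\Big[\frac23A\theta^2+(A-2)R-(A-1)\zeta_0
+\beta\zeta_l\zeta_m\Big]\,,\label{H0}\\
\mc H_i&=-2g_{ij}D_kp^{jk}+\sum_a\pi_aD_i\zeta_a\,.
\end{align}
Whatever the value of $z$, there remain three auxiliary scalars,
$Y^I=(A,\theta,\zeta_m)$, and they appear without derivatives.

The primary constraints are the momenta $p_i$ and $p_I$ of $N^i$ and $Y^I$.
Their preservation gives $\mc H_i\approx0$ and
$\Phi_I\equiv g^{-1/2}\p\mc H_0/\p Y^I\approx0$, where
\be\label{Phi}
\Phi_1=\frac23\theta^2-\sigma^2+R-\zeta_0\,,\quad
\Phi_2=\frac{2p}{3\sqrt g}+\frac43A\theta-\frac\rho\theta\,,\quad
\Phi_3=(1+\delta_{lm})\beta\zeta_l-\mu_{m-1}\,.
\ee
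Here $\sigma_{ij}$ and $\mu_a$ stand for their expressions in the momenta,
and
\be\label{rho}
\rho=\sum_a\mu_a(\Delta\zeta_a-\zeta_{a+1})\,.
\ee
On solutions $\rho=K\sum_a\mu_a\nabla_n\zeta_a$. Writing $K$ for $\theta$
again, we find
$\{\Phi_I(\bx),p_J(\bx')\}=\mathsf M_{IJ}\,\delta^3(\bx-\bx')$ with
\be
\mathsf M=\begin{pmatrix}
2\sigma^2/A&\frac43K&0\\[2pt]
\frac43K&\frac43A+2\rho/K^2&\mu_{m-1}/K\\[2pt]
0&\mu_{m-1}/K&2\delta_{lm}\beta\end{pmatrix},\qquad
\det\mathsf M=-\frac{4\,\Omega}{3AK^2}\,,
\ee
where we have defined
\be\label{Omega}
\Omega=K^2w+\frac32\sigma^2q\,,\qquad
w=-4\delta_{lm}\beta A\mc K\,,\qquad
q=\mu_{m-1}^2-4\delta_{lm}\beta\rho\,.
\ee
We call a configuration \emph{regular} at a point if $AK\Omega\ne0$ there.
For odd $z$ this means that $A$, $K$, $\sigma^2$ and $\zeta_l$ are nonzero.

Consider configurations that are regular everywhere, and let
$\mathsf C=\{\Phi,\Phi\}$, which is a matrix of differential operators. The
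matrix of Poisson brackets of $(p_I,\Phi_I)$ has the local inverse
\be
\begin{pmatrix}0&-\mathsf M\\ \mathsf M&\mathsf C\end{pmatrix}^{-1}
=\begin{pmatrix}\mathsf M^{-1}\mathsf C\mathsf M^{-1}&\mathsf M^{-1}\\
-\mathsf M^{-1}&0\end{pmatrix}.
\ee
These six constraints are therefore second-class, and the preservation of
$\Phi_I$ fixes the multipliers of $p_I$. The constraints $p_i$ and
$\mc H_i+p_I\p_iY^I$ are first-class, because the latter generate the spatial
diffeomorphisms of $g_{ij}$, $\zeta_a$, $Y^I$ and their momenta. No further
constraints arise. There are $2(6+m+3+3)$ canonical variables, so that
\be\label{dof}
\#(\text{physical d.o.f.})=\frac12\big[2(12+m)-2\times6-6\big]
=\Big\lceil\frac z2\Big\rceil+2\,.
\ee
For $z=3,4$ this is the result of Ref.~\cite{COT}, now with an explicit
condition for its validity.

Regular solutions exist for all $z$ and $\beta\neq0$. For homogeneous data on
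a flat torus $\mc H_i$ vanishes identically, and \eqref{Phi} can be solved for
$\zeta_0$, $\mu_{m-1}$ and $p$. Then $\Omega$ is a nonzero polynomial in the
remaining data: it equals $\frac32\beta^2\sigma^2\zeta_l^2$ for odd $z$, and
for even $z$ it reduces to $-4\beta AK^2\mc K$ when all $\mu_a$ vanish. The
evolution of such data is governed by ordinary differential equations.

\subsection{The action with projectors}

Let $z$ be even, and define $Q^{(0)}_{ij}=g_{ij}$ and
$Q^{(j+1)}=(\p_t-\mc L_{\bm N})Q^{(j)}$. By spatial covariance,
\eqref{Lproj} depends on the shift only through these tensors. Each factor
$\mc D$ supplies at most one time derivative, through the term $-K\p_t$, and
its coefficients contain at most one time derivative of the metric. Thus the
highest variable $Q^{(m+1)}$ enters $\mc D^mZ$ only in the spatial components,
through
\be\label{top}
\frac12(-K)^m\Big(KQ^{(m+1)}_{ij}+K_{ij}\,g^{kl}Q^{(m+1)}_{kl}\Big)\,.
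\ee
The linear map in the parentheses has determinant $2K^6$. For $K\ne0$ the
Lagrangian is therefore quadratic in $Q^{(m+1)}$, with an invertible algebraic
Hessian. The Ostrogradski construction gives $6(m+1)$ canonical pairs,
restricted only by the three first-class momentum constraints. Hence
\be\label{dofproj}
\#(\text{physical d.o.f.})=6m+3=3z-3\qquad(z\text{ even}).
\ee

\section{Short-wavelength perturbations}
\label{sec4}

\subsection{Scaling limit}

Take any solution in the gauge $N^i=0$ and any point $x_0$ in it. We place
$x_0$ at $t=0$, $\bx=0$, with $g_{ij}(x_0)=\delta_{ij}$. Let $U$ denote the
fields in \eqref{L1} or in \eqref{Lproj}, and $\bar U$ the background. We write
\be\label{scale}
U=\bar U+\eps^dV(\tau,\by)\,,\qquad\tau=t/\eps^2\,,\qquad\by=\bx/\eps\,.
\ee
The diagonal matrix $d$ assigns the weight $2$ to $g_{ij}$ and $\zeta_a$, and
the weight $0$ to $A$, $\mu_a$ and $\zeta_m$.

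The Lagrangian \eqref{L1} contains the fields of weight $2$ with at most two
spatial derivatives or one time derivative, and the other fields without
derivatives. Consequently $\eps^{d_0}\sqrt gL$, with $d_0=0$, is a smooth
function of $\eps$, $t$, $\bx$ and the derivatives of $V$, including at
$\eps=0$. We shall see that the same holds for \eqref{Lproj} with
$d_0=2z-4$. The field equations, multiplied by $\eps^{d_0+d}$, then take the
form
\be\label{E}
\mc E(\eps,t,\bx,[V])=0\,,\qquad\mc E(\eps,t,\bx,0)=0\,,
\ee
where $\mc E$ is smooth and $[V]$ denotes finitely many derivatives of $V$
with respect to $\tau$ and $\by$.

At $\eps=t=\bx=0$ the linear part of $\mc E$ has constant coefficients. It is
the Euler-Lagrange operator of $L_2$, the quadratic part of the limiting
Lagrangian. We denote its action on $e^{\gamma\tau+\ii\bk\cdot\by}$ by the
matrix $P_0(\gamma,\bk)$. In our cases $P_0$ is real and even in $\bk$, so that
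self-adjointness gives $P_0(-\gamma,\bk)=P_0(\gamma,\bk)^T$. The roots of
$\det P_0$ thus occur in pairs $\pm\gamma$. We write
\be
\bk=k\bnu\,,\quad|\bnu|=1\,,\qquad
\perp_{ij}\,=\delta_{ij}-\nu_i\nu_j\,,\qquad s=k^2/\gamma\,.
\ee
The metric component of $V$ is $h_{ij}$, and
$u_{ij}=\frac12\p_\tau h_{ij}$, $u=u_{ii}$. In the rest of this section all
background quantities are evaluated at $x_0$.

\subsection{The original action}

Let $\xi$, $f_a$, $f_m$ and $b_a$ be the components of $V$ for $A$, $\zeta_a$,
$\zeta_m$ and $\mu_a$, and let $v_a=\dot\zeta_a$. From \eqref{L1} we obtain
\begin{align}
L_2&=A(u_{ij}u_{ij}-u^2)
+\xi\big(2K_{ij}u_{ij}-2Ku-\p_i\p_jh_{ij}+\Delta h_{ii}\big)
-\delta_{lm}\beta f_m^2+b_{m-1}f_m\nn\\
&\quad+\sum_a\big[b_a(K\p_\tau f_a-\Delta f_a+v_au)+\mu_au\,\p_\tau f_a\big]\,,
\end{align}
where spatial derivatives refer to $\by$. With
$\Xi=\sum_a(v_ab_a+\gamma\mu_af_a)$, variation of $h_{ij}$, $\xi$, $b_a$, $f_a$
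and $f_m$ gives, respectively,
\begin{align}
A(u_{ij}-u\delta_{ij})+\xi(K_{ij}-K\delta_{ij}+s\perp_{ij})
+\tfrac12\Xi\,\delta_{ij}&=0\,,\label{e1}\\
(K_{ij}-K\delta_{ij}-s\perp_{ij})\,u_{ij}&=0\,,\label{e2}\\
(k^2+K\gamma)f_a+v_au+\delta_{a,m-1}f_m&=0\,,\label{e3}\\
(k^2-K\gamma)b_a-\gamma\mu_au&=0\,,\label{e4}\\
b_{m-1}-2\delta_{lm}\beta f_m&=0\,.\label{e5}
\end{align}
Eq.~\eqref{e1} is solved by
\be\label{usol}
Au_{ij}=-\xi(K_{ij}-s\nu_i\nu_j)+\tfrac14\Xi\,\delta_{ij}\,.
\ee
When this is inserted into \eqref{e2} the direction $\bnu$ drops out, owing to
the identity
\be
(K_{ij}-K\delta_{ij}-s\perp_{ij})(K_{ij}-s\nu_i\nu_j)=\mc K\,.
\ee
For generic $\gamma$ we also solve \eqref{e3} and \eqref{e4} for $f_a$ and
$b_a$. The trace of \eqref{usol}, Eq.~\eqref{e2}, the definition of $\Xi$ and
Eq.~\eqref{e5} then form the system
\be\label{4by4}
\begin{pmatrix}
K-s&-\frac34&A&0\\[3pt]
\mc K&\frac12(K+s)&0&0\\[3pt]
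0&1&-\dfrac{2\rho}{s^2-K^2}&\dfrac{\mu_{m-1}}{s+K}\\[9pt]
0&0&\dfrac{\mu_{m-1}}{s-K}&-2\delta_{lm}\beta
\end{pmatrix}
\begin{pmatrix}\xi\\ \Xi\\ u\\ f_m\end{pmatrix}=0\,.
\ee
Expansion in the first two rows gives the determinant
\be
\frac{q\,(s^2-\frac32\sigma^2)}{2(s^2-K^2)}+\frac w2
=\frac{(w+q)k^4-\Omega\gamma^2}{2(k^4-K^2\gamma^2)}\,.
\ee
It remains to collect the factors removed on the way. Passing from $h_{ij}$ to
$u_{ij}$ and dividing the metric equations by $\gamma$ gives $\gamma^{12}$.
Eliminating $u_{ij}$ gives $A^6$, from which two powers were used in the first
two rows of \eqref{4by4}. Eliminating $f_a$ and $b_a$ gives
$(k^4-K^2\gamma^2)^m$. Thus, with a numerical constant $c_0\ne0$,
\be\label{det}
\det P_0(\gamma,\bk)=c_0A^4\gamma^{12}\,(k^4-K^2\gamma^2)^{m-1}
\big[(w+q)k^4-\Omega\gamma^2\big]\,.
\ee
As an identity of polynomials this holds for all $\gamma$ and $\bk$. At a
regular point its degree in $\gamma$ is $12+2m$, which is the number of the
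variables $g_{ij},p^{ij},\zeta_a,\pi_a$. The condition $\Omega\ne0$ of
Sec.~\ref{sec3} has reappeared here by an independent calculation.

We now read off the real roots at a regular point. For $z\ge5$ we have
$m\ge2$, and there are always the roots
\be\label{rate1}
\gamma=\pm k^2/K\,.
\ee
For every odd $z$, including $z=3$, we have $w=0$, and there are always the
roots
\be\label{rate2}
\gamma=\pm k^2\sqrt{\frac2{3\sigma^2}}\,.
\ee
Neither rate depends on the size or the sign of the coupling.

For $z=4$ there are nonzero real roots if and only if
\be\label{z4}
(w+q)\,\Omega>0\,,\qquad
w=4\beta A\Big(\frac23K^2-\sigma^2\Big)\,,\qquad
q=4\beta^2\zeta_1(3\zeta_1-2\Delta\zeta_0)\,.
\ee
This is satisfied if $wq\ge0$, and also if $|q|<|w|$ and
$3\sigma^2|q|<2K^2|w|$. In particular, consider a Ricci-flat spacetime with any
$\phi$ that obeys the constraint. It is a solution with $\zeta_a=\mu_a=0$,
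$A=1$ and $\mc K=R$. For even $z$ it is regular wherever $KR\ne0$, and
\eqref{z4} holds there because $q=0$. An example is Minkowski spacetime
foliated by hyperboloids.

\subsection{The action with projectors}

On the components of a spacetime tensor, in the gauge $N^i=0$,
\be
\mc D=g^{ij}\p_i\p_j-K\p_t+\mc A^i\p_i+\mc A\,.
\ee
The matrices $\mc A^i$ depend on $g$, $\p g$ and $\dot g$. The matrix $\mc A$
depends in addition, linearly, on $\p\p g$ and $\p\dot g$. Under \eqref{scale}
we have $\mc A^i=O(1)$ and $\mc A=O(1/\eps)$. Hence $\eps^2\mc D$ and $Z$ are
smooth in $\eps$, which proves the claim $d_0=2z-4$. Their limits are
$\Delta-(K+u)\p_\tau$ and $Z_{ij}+(Bh)_{ij}+uu_{ij}$, where on plane waves
\be
(Bh)_{ij}=\frac{k^2}2\big(\perp_{ik}\perp_{jl}+\nu_i\nu_j\perp_{kl}\big)h_{kl}
+\frac\gamma2\big(Kh_{ij}+K_{ij}h_{kk}\big)\,.
\ee
Assume $K\ne0$. As in \eqref{top}, the leading term of $\det B(\gamma)$ is
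$2(K\gamma/2)^6$.

For $z\ge4$ we have $l\ge1$, so that
$L_2=-\tilde\beta(\mc D_0^lBh)\cdot(\mc D_0^mBh)$ with
$\mc D_0=\Delta-K\p_\tau$. Therefore
\be\label{Pproj}
P_0=-2\tilde\beta(-k^2)^{m-l}(k^4-K^2\gamma^2)^l\,B(-\gamma)^TB(\gamma)\,.
\ee
For $k\ne0$ its determinant is a nonzero polynomial in $\gamma$ with the roots
\eqref{rate1}. For even $z$ it is a nonzero polynomial at $k=0$ as well.

For $z=3$ we find, up to total derivatives,
\be\label{L2z3}
L_2=-\tilde\beta\big[(Bh)\cdot\Delta Bh-u\,Z\cdot\p_\tau Bh\big]\,.
\ee
A transverse traceless wave has $u=0$ and $Bh=\frac12(k^2+K\gamma)h$. It
solves the equations of \eqref{L2z3} when $\gamma=-k^2/K$, so that
\eqref{rate1} are again roots. We must check that $\det P_0$ does not vanish
identically. The two traces of $Bh$ give
\be
u=\frac{(s+K)\delta_{ij}-2s\perp_{ij}}{2(K^2+sK_{kl}\nu_k\nu_l)}\,(Bh)_{ij}
\equiv\Gamma(\gamma)\cdot Bh\,,
\ee
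and hence
\be
P_0=\tilde\beta B(-\gamma)^T\big[2k^2+\gamma\,\Gamma(-\gamma)Z^T
-\gamma\,Z\,\Gamma(\gamma)^T\big]B(\gamma)\,.
\ee
Since $K\ne0$, we can choose $\bnu$ with $K_{kl}\nu_k\nu_l\ne0$. Then $\Gamma$
stays bounded as $\gamma\to0$, and the matrix in the square brackets is
invertible for small $\gamma$. This completes the check.

We call $x_0$ \emph{unstable} if, for some unit vector $\bnu$, the polynomial
$\det P_0(\,\cdot\,,\bnu)$ does not vanish identically and has a nonzero real
root. We have shown the following.

\emph{In the original theory every regular point of every solution is unstable
if $z\ne4$, and a regular point is unstable for $z=4$ if \eqref{z4} holds. In
the theory with projectors every point with $K\ne0$ is unstable, for all
$z\ge3$.}

\section{Cauchy problem}
\label{sec5}

So far the coefficients have been frozen at one point. We now show that neither
their variation nor the lower order terms can remove the instability.
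Throughout this section $x_0$ is unstable, $\gamma$ is a nonzero real root for
$\bk=\bnu$, and $V_*$ is a real null vector of $P_0(\gamma,\bnu)$.

\subsection{Wave packets}

Let $\eta=\eps^{1/2}$ and $\bm X=\eta\by$, so that $t=\eta^4\tau$ and
$\bx=\eta\bm X$. Let $\mc C$ be the space of vector-valued polynomials in
$\tau$ whose coefficients are smooth functions of $\bm X$ supported in
$|\bm X|\le1$. We fix a smooth $\chi(\bm X)\ge0$ with such support and
$\chi(0)=1$.

Suppose that $\det P_0(\,\cdot\,,\bk)\not\equiv0$. For any number $\gamma'$ we
have $\det P_0(\gamma'+\p_\tau,\bk)=\p_\tau^j\,(c'+O(\p_\tau))$ with $c'\ne0$.
On $\mc C$ this operator has a right inverse, given by a terminating Neumann
series and $j$ integrations. Multiplying by the adjugate matrix we conclude
that
\be\label{onto}
P_0(\gamma'+\p_\tau,\bk)\ \text{ maps }\mc C\text{ onto }\mc C\,.
\ee
No assumption on the multiplicity of the roots is needed.

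Let $P$ be the exact linearized operator, which is formally self-adjoint.
Choose $\gamma<0$ and a large integer $M$, and set
\be\label{W}
W=\eps^de^{\gamma\tau+\ii\bnu\cdot\by}\sum_{j=0}^{M-1}\eta^jV_j(\tau,\bm X)\,,
\qquad V_0=\chi V_*\,.
\ee
We expand $\eps^{d_0+d}PW$ in $\eta$ at fixed $\tau$ and $\bm X$. Apart from the
exponential, the coefficient of $\eta^j$ is $P_0(\gamma+\p_\tau,\bnu)V_j$ plus
an element of $\mc C$ determined by $V_0,\dots,V_{j-1}$. It vanishes for $j=0$,
and by \eqref{onto} we can make it vanish for all $j<M$.

On a fixed interval $0\le t\le t_1$ the Taylor remainder and its derivatives
with respect to $\tau$ and $\by$ are bounded by
$C\eta^M(1+\tau)^Ce^{\gamma\tau}$. Since $\gamma<0$, we obtain
\be\label{PW}
\|PW\|_{C^r(0\le t\le t_1)}\le C\eps^{M/2-2r-c}\,.
\ee
Here and below, $C$ may depend on $M$ and $r$ but not on $\eps$, while $c$
denotes constants that depend only on $z$. We multiply $W$ by a cutoff in $t$
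that equals one near $t=0$ and vanishes before $t=t_1$. This preserves
\eqref{PW}, because $W$ is exponentially small where the cutoff varies.

\subsection{Response to a source}
\label{sec5.2}

Let $\Sigma$ be a hypersurface $t=\psi(\bx)$ with $\psi\ge\psi(0)=0$. It may be
a leaf of the preferred foliation, but it need not be. Indeed, every closed
spacelike hypersurface has this form near a point where $\phi$ attains its
minimum on it. We call a source or a perturbation \emph{retarded} if it
vanishes for $t\le\psi(\bx)$.

A retarded solution of the linearized covariant equations can be brought to the
gauge $\delta\phi=\delta N=\delta N^i=0$ by a retarded vector field. Its time
component removes $\delta\phi$, after which the constraint gives $\delta N=0$,
and its spatial components are found by integration in $t$. The result solves
$PU=(J,0)$, where $U$ now denotes the perturbation and
$J^{ij}\propto\sqrt g\,T^{ij}$ enters the metric equation only.

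Let $\mc F$ be the Fr\'echet space of smooth retarded $J$ on a fixed closed
neighbourhood of $x_0$. For a large integer $n$, let $\mc F_n$ consist of those
$J$ that admit a smooth retarded solution with $|U|\le n$ on
$|t|,|\bx|\le1/n$. Every $J$ with a retarded solution near $x_0$ lies in some
$\mc F_n$. Take $t_1=1/n$, and denote the metric component of $W$ by $W_g$. For
$J\in\mc F_n$ and $\eta<1/n$, integration by parts and \eqref{PW} give
\be\label{dual}
\Big|\int J\cdot W_g\Big|=\Big|\int U\cdot PW\Big|\le C\eps^{M/2-c}\,,
\ee
with $C$ independent of $J$. The bound extends to the closure of $\mc F_n$,
which is convex and symmetric. Suppose that this closure has an interior point.
Then it contains a neighbourhood of zero, so there is an $r$, independent of
$M$, such that
\be\label{dual2}
\Big|\int J\cdot W_g\Big|\le C\eps^{M/2-c}\|J\|_{C^r}
\qquad\text{for all }J\in\mc F\,.
\ee
By linearity this extends to complex $J$.

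We construct sources that violate \eqref{dual2}. Near $x_0$ we have
$\psi\le C_1|\bx|^2$. Choose a nonzero smooth $\varphi(\tau,\by)\ge0$ with
compact support in $\tau>C_1|\by|^2$. Then
$G=\eps^{-d}V_*e^{-\ii\bnu\cdot\by}\varphi$ is retarded, and
\be
\int dt\,d^3\bx\;G\cdot W
=\eps^5\Big(|V_*|^2\int d\tau\,d^3\by\,e^{\gamma\tau}\varphi+o(1)\Big)\,.
\ee
Let $\mc S$ be the differential operator that expresses all perturbations in
terms of that of the metric by the linearization of \eqref{rec}. In the theory
with projectors $\mc S=1$. Since \eqref{rec} is triangular, $W-\mc SW_g$ is a
linear differential expression in $PW$, and it is of order $\eps^{M/2-c}$. For
large $M$ the retarded source $J=\mc S^\dagger G$ therefore satisfies
\be
\Big|\int J\cdot W_g\Big|\ge C^{-1}\eps^5\,,\qquad
\|J\|_{C^r}\le C\eps^{-2r-c}\,.
\ee
This contradicts \eqref{dual2} when $M$ is large and $\eps\to0$. Hence every
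$\mc F_n$ is nowhere dense, and their union is meagre. We have proved:

\emph{(A) At an unstable point of either theory, the smooth retarded stresses
for which the linearized equations have a smooth retarded solution in some
neighbourhood of the point form a meagre set.}

By Baire's theorem the stresses without a solution are dense in $\mc F$. In
particular, no retarded Green operator exists on smooth conserved sources.

\subsection{Initial data}

Consider the original theory without sources, at a point that is regular and
unstable. Now let $\mc F$ be the space of smooth data
$(\delta g_{ij},\delta p^{ij},\delta\zeta_a,\delta\pi_a)$ on a small closed ball
in $t=0$, subject to the linearized momentum constraints. Let $\mc F_n$ consist
of the data that admit a smooth solution with $|U|\le n$ on $0\le t\le1/n$,
$|\bx|\le1/n$. The shift can be removed without changing the data.

Integration by parts now gives $\int U\cdot PW=\pm\omega(W,U)$, where $\omega$
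is the canonical symplectic form at $t=0$. If the closure of $\mc F_n$ had an
interior point, the argument of Sec.~\ref{sec5.2} would give
\be\label{dual3}
|\omega(W,U)|\le C\eps^{M/2-c}\|U\|_{C^r}\qquad\text{for all }U\in\mc F\,,
\ee
with $r$ independent of $M$.

The leading momenta of the mode $V_*$ follow from \eqref{e1} and \eqref{e4}:
\be\label{mom}
\delta p^{ij}=-s\,\xi\perp_{ij}\,,\qquad\delta\pi_a=Kb_a+\mu_au=s\,b_a\,.
\ee
At least one of $\xi$, $b_a$, $f_a$ is nonzero. Otherwise $\Xi=0$, so that
\eqref{usol} gives $h_{ij}=0$ and \eqref{e3} gives $f_m=0$, contradicting
$V_*\ne0$. We test \eqref{dual3} with the data
\be
(\delta g_{ij},\delta\zeta_a,\delta\pi_a)
=(\eps^2c_{ij},\eps^2c_a,c'_a)\,e^{-\ii\bnu\cdot\bx/\eps}\,,\qquad
\delta p^{ij}=\sqrt g\,D^{(i}\Lambda^{j)}\,,
\ee
where $c_{ij}$, $c_a$ and $c'_a$ are constants.

The momentum constraints become an elliptic system for $\Lambda^i$. On a small
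ball with Dirichlet conditions it is coercive, by the Korn and Poincar\'e
inequalities. Its right-hand side is $e^{-\ii\bnu\cdot\bx/\eps}$ times an
amplitude with uniformly bounded derivatives, so its $H^{-1}$ norm is
$O(\eps)$. Thus $\|\delta p\|_{L^2}=O(\eps)$, and elliptic regularity gives
$\|U\|_{C^r}\le C\eps^{-r-c}$.

Since $\|W_g\|_{L^2}=O(\eps^{11/4})$ at $t=0$, the term with this $\delta p$
contributes $O(\eps^{15/4})$ to $\omega$. Using \eqref{mom} for the other terms,
we find up to an overall sign
\be
\omega(W,U)=\eps^{7/2}\Big\{\Big[s\,\xi\perp_{ij}c_{ij}
+\sum_a(f_ac'_a-s\,b_ac_a)\Big]\int d^3\bm X\,\chi+o(1)\Big\}\,.
\ee
The constants can be chosen so that the square bracket is nonzero, and then
\eqref{dual3} fails for large $M$. We conclude:

\emph{(B) At a regular unstable point of the original theory, the smooth
solutions of the linearized constraints that have a smooth linearized
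evolution near the point, for however short a time, form a meagre set.}

\subsection{Nonlinear instability}

Finally we consider the full equations \eqref{E}. We need
$\det P_0(\,\cdot\,,n\bnu)\not\equiv0$ for every integer $n$, including $n=0$.
By \eqref{det} this holds at regular points of the original theory. By
\eqref{Pproj} it holds in the theory with projectors when $z$ is even and
$K\ne0$.

Choose $\gamma>0$ and let $\varrho=\eta^Me^{\gamma\tau}$. We take
\be\label{ansatz}
V=\sum_{\substack{i\ge0,\ j\ge1\\ i+j\le M}}\ \sum_{|n|\le j}
\eta^i\varrho^je^{\ii n\bnu\cdot\by}\,V_{ijn}(\tau,\bm X)\,,
\ee
with $V_{0,1,\pm1}=\chi V_*$, $V_{0,1,0}=0$ and
$V_{i,j,-n}=\overline{V_{ijn}}$. We expand $\mc E$ in $\eta$ and $\varrho$ as
independent variables. The coefficient of
$\eta^i\varrho^je^{\ii n\bnu\cdot\by}$ is $P_0(j\gamma+\p_\tau,n\bnu)V_{ijn}$
plus an element of $\mc C$ built from terms with smaller $i+j$. By \eqref{onto}
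all these coefficients with $i+j\le M$ can be made to vanish.

We follow \eqref{ansatz} until $\varrho=\eta$, which happens at the time
\be
t_\eps=\eps^2\,\frac{M-1}\gamma\,\ln\frac1\eta\,.
\ee
Up to this time $\tau=O(\ln(1/\eta))$ and $[V]=O(\eta)$. Taylor's theorem
bounds $\mc E$ and its derivatives with respect to $\tau$ and $\by$ by
\be
C(1+\tau)^C\varrho\,(\eta+\varrho)^M=O(\eta^M)\,.
\ee
We multiply $V$ by a smooth function of $\tau$ that vanishes for $\tau\le0$ and
equals one for $\tau\ge1$. The bound $O(\eta^M)$ survives, since $V=O(\eta^M)$
for $0\le\tau\le1$.

Let $g^\eps_{ij}$ be the resulting metric, and recompute the scalars from it
exactly by \eqref{rec}. This takes a fixed number of differentiations of the
errors, so the scalars change by $O(\eps^{M/2-2r-c})$ in $C^r$. Define
$T^{ij}$ and $T^{0i}$ by the field equations of $g^\eps_{ij}$, define $T^{00}$
by integrating \eqref{cons} from $t=0$, and determine $\lambda$ from the lapse
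equation. By Sec.~\ref{sec2.2} this is an exact solution of the covariant
theory with a conserved source. The estimate of $\mc E$ controls $T^{ij}$, and
\eqref{cons} controls the other components, so that
\be\label{Tsmall}
\|T^{\mu\nu}\|_{C^r(t\le t_\eps)}\le C\eps^{M/2-2r-c}\,.
\ee

At $t=t_\eps$ we have
$V=2\eta\chi V_*\cos(\bnu\cdot\by)+o(\eta)$, and the same holds for its
derivatives. Since $V_*\ne0$, at least one of the covariant quantities
\be\label{list}
K_{ij}\,,\quad\Delta\zeta_a\,,\quad A\,,\quad\mu_a\,,\quad\zeta_m
\ee
oscillates with an amplitude of order $\eta$ on the length scale $\eps$. Its
spatial gradient is of order $\eta/\eps=\eps^{-1/2}$. We now let $M\to\infty$,
choosing for each $M$ a sufficiently small $\eps$. This proves:

\emph{(C) Let $x_0$ be a regular unstable point of the original theory, or a
point with $K\ne0$ in the theory with projectors and even $z$. There is a
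sequence of smooth solutions of the nonlinear equations with conserved sources,
defined up to times $t_\eps\to0$, which coincide with the background for
$t\le0$ and outside shrinking neighbourhoods of $x_0$. The sources tend to zero
with all their derivatives, while the maximum of the gradient of one of the
quantities \eqref{list} at $t=t_\eps$ tends to infinity.}

If the metric component of $V_*$ is nonzero, the spacetime curvature
$\RM_{0i0j}=-\dot K_{ij}+K_{ik}K^k{}_j$ itself diverges along the sequence. This
is automatic in the theory with projectors. It can also be arranged in the
original $z=3$ model. There \eqref{e5} gives $b_0=0$, and $\mu_0\ne0$. By
\eqref{usol} and \eqref{e3}, a nonzero mode with $h_{ij}=0$ then requires
$\xi\ne0$ and $\sigma_{ij}=s(\nu_i\nu_j-\frac13\delta_{ij})$. We are free to
choose a direction $\bnu$ for which this fails.

\section{Conclusion and discussion}
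\label{sec6}

We have analyzed CRG for all critical exponents $z\ge3$. The original theory
has the Hamiltonian density \eqref{H0}, and on its regular phase space it has
$\lceil z/2\rceil+2$ degrees of freedom with respect to the preferred
foliation. The value four found in Ref.~\cite{COT} is thus the first term of an
unbounded sequence. The theory with projectors has $3z-3$ degrees of freedom
for even $z$.

The extra derivatives cause a more severe problem than the presence of a ghost.
The operator $\mc D$ was designed to be a spatial Laplacian, which it is on a
flat foliation. When $K\ne0$ it is instead a heat operator, and the field
equations contain its adjoint as well, which runs in the opposite direction of
time. This accounts for the rate \eqref{rate1}, while the rate \eqref{rate2} of
the odd models is set by the shear. Statements (A)--(C) show that these modes
make the Cauchy problem ill-posed, and that no finite loss of derivatives can
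repair it. Both rates diverge as the background approaches the flat foliation
of Minkowski spacetime, on which the power counting of
Refs.~\cite{NO2,NO3,KNO} is performed.

Several cases remain open. In the original $z=4$ model our method gives no
conclusion where $(w+q)\Omega\le0$. Backgrounds that are nowhere regular are
covered only when \eqref{det} still has a nonzero real root and does not vanish
identically; isotropic cosmologies of the $z=3$ model, for example, are not
covered. For the theory with projectors we have not counted the degrees of
freedom for odd $z\ge5$, and for odd $z$ we have proved only the linear
statement (A). Our results concern CRG as a theory valid at all wavelengths,
and they do not exclude its use as an effective theory with a cutoff. They also
do not apply to covariant constructions whose higher derivative terms are
purely spatial on every background, such as mimetic Ho\v{r}ava gravity
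\cite{CMR}.

\end{document}
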